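\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{construction}{\medskip\noindent{\bf Construction: }}{\medskip}

\newcommand\buchi{B\"uchi}
\newcommand\width{\mathit{width}}
\newcommand\flow{\mathit{flow}}
\newcommand\rank{\mathit{rank}}

\title{B\"uchi Disambiguation Below the Factorial Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complementation, determinization and disambiguation are the three classical ways of controlling the nondeterminism of \buchi\ automata.
The first two are known to require more than $n!$ states for automata with $n$ states, and complementation costs approximately $(0.76\,n)^n$.
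The best published disambiguation procedure is built on the rankings used for complementation and has the same cost.
This paper shows that disambiguation is fundamentally cheaper:
every \buchi\ automaton with $n$ states has an equivalent unambiguous \buchi\ automaton with $\big(O(n/\log n)\big)^n$ states.
This improves the previous bound by a superexponential factor, and separates disambiguation from complementation and determinization by such a factor.
The construction never stores a complete ranking.
It partitions the accepted words into classes, in each of which a constant fraction of the run DAG is either ignored or inspected turn wise.
\end{abstract}

\section{Introduction}

A \buchi\ automaton is unambiguous if it has at most one accepting run on every word.
Unambiguous \buchi\ automata are of interest for two reasons.
Unlike deterministic \buchi\ automata, they recognise all $\omega$-regular languages~\cite{Arn83}.
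And they can replace deterministic automata in the verification of Markov chains, which can be checked against them in polynomial time~\cite{BKK16}.
This raises the question of how many states it takes to make a \buchi\ automaton unambiguous.

For the two related transformations, the answer is known.
Michel~\cite{Mic88} showed that complementing an automaton with $n$ states can require about $n!$ states.
The level rankings of Kupferman and Vardi~\cite{KV01} and their tight variant~\cite{FKV06} then led to Yan's lower bound~\cite{Yan08} and Schewe's upper bound~\cite{Sch09a}.
These agree up to a factor in $O(n^2)$, at approximately $(0.76\,n)^n$.
Determinization to Rabin automata, which starts with Safra~\cite{Saf88}, costs approximately $(1.65\,n)^n$ states~\cite{Sch09b,CZ09}.

Disambiguation has followed complementation closely.
K\"ahler and Wilke~\cite{KW08} derived both from one data structure and obtained unambiguous automata with $4(3n)^n$ states.
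Karmarkar, Joglekar, and Chakraborty~\cite{KJC13} used rankings to reduce this to $O\big(n\,(0.76\,n)^n\big)$, and gave a lower bound of $2^n-1$.
If one is content with at most $n$ accepting runs per word, then $3^n$ states suffice, as L\"oding and Pirogov~\cite{LP18} showed.

The agreement between the upper bounds for disambiguation and complementation has a natural explanation.
To single out one accepting run, an automaton verifies that the runs it would have preferred are rejecting, and this is a complementation task.
We show that most of its cost can nevertheless be avoided.

\begin{theorem}\label{theo:main}
There is a constant $c$ such that every nondeterministic \buchi\ automaton with $n\geq 2$ states, over any alphabet, has an equivalent unambiguous \buchi\ automaton with at most $(c\,n/\ln n)^n$ states.
\end{theorem}

The bound is smaller than $(\varepsilon n)^n$ for every $\varepsilon>0$ and all large $n$.
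In particular, it is smaller than $n!$ by a factor of $\big(\Omega(\log n)\big)^n$.
We do not prove a matching lower bound, and the constant $c$ that our proof yields is large.

The saving has a simple source.
If the run DAG carries $K$ disjoint infinite paths, it can be analysed with $O(K)$ labels per state, which costs $(O(K))^n$.
Suppose that we only need these labels for a part of the DAG, and that the remaining part always occupies $\varepsilon K$ states.
Then we save a factor of $n^{\Omega(K)}$, and the product $K^n\,n^{-\Omega(K)}$ is largest for $K=\Theta(n/\log n)$.
The difficulty is to leave such a part out on \emph{every} accepted word without creating a second accepting run.

After the preliminaries, we show how to cut the run DAG deterministically into pieces of small width (Section~\ref{sec:split}).
We then show that disjoint paths can be counted unambiguously, which allows some properties of pieces to be checked turn wise (Section~\ref{sec:flow}).
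Section~\ref{sec:tile} contains the combinatorial core, a partition of the condition ``some piece is accepting'' into conditions that need few pieces to be tracked.
Section~\ref{sec:main} assembles the automaton.

We build on several known ideas.
The procedure that cuts the DAG is a variant of the cut-point construction~\cite{MH84} as it is used in Safra trees~\cite{Saf88}.
Sharing memory by checking conditions turn wise is the idea behind Schewe's construction~\cite{Sch09a}.
We also use the correspondence between disjoint paths and matrix rank~\cite{Lin73,GV85}, and an interval partition that Bir\'o, Howard, Keller, Trotter, and Young~\cite{BHKTY10} found in their work on Stanley depth.

\section{Preliminaries}

\subsection{\buchi\ Automata}

A nondeterministic \buchi\ automaton $\mathcal A=(\Sigma,Q,I,\delta,F)$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, initial states $I\subseteq Q$, a transition function $\delta:Q\times\Sigma\to 2^Q$, and final states $F\subseteq Q$.
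A run on $\alpha\in\Sigma^\omega$ is a sequence $\rho\in Q^\omega$ with $\rho(0)\in I$ and $\rho(t+1)\in\delta(\rho(t),\alpha(t))$ for all $t$.
It is accepting if it visits $F$ infinitely often.
The language $\mathcal L(\mathcal A)$ consists of the words with an accepting run, and $\mathcal A$ is \emph{unambiguous} if no word has two of them.
We fix $\mathcal A$, put $n=|Q|$, and fix a linear order on $Q$.

Our automata are easier to describe in terms of \emph{events}, which are sets of transitions.
Suppose that a run is called accepting if each of $m$ \emph{required} events occurs infinitely often, and each \emph{forbidden} event occurs only finitely often.
This can be turned into a \buchi\ condition with a factor of $O(m+1)$ in the number of states.
The automaton guesses the last occurrence of a forbidden event, or that there is none, and then waits for the required events in cyclic order.
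The number of accepting runs on a word does not change.

\subsection{Run DAG, Pieces, and Flows}

The run DAG $\mathcal G_\alpha$ has a vertex $(q,t)$ on \emph{level} $t$ if $q$ is reachable from $I$ on the first $t$ letters of $\alpha$.
It has an edge from $(q,t)$ to $(q',t+1)$ if $q'\in\delta(q,\alpha(t))$.
A vertex is final if its state is.

A \emph{piece} $H$ is an induced subgraph of $\mathcal G_\alpha$, and $H_t$ is its set of vertices on level $t$.
Paths in a piece may start on any level.
A piece is \emph{accepting} if it contains an infinite path with infinitely many final vertices.
Thus $\alpha\in\mathcal L(\mathcal A)$ if and only if $\mathcal G_\alpha$ is accepting.

Let $\width(H)$ be the maximal number of vertex-disjoint infinite paths in $H$, and let $\mu(H)=\liminf_t|H_t|$.
Clearly $\width(H)\leq\mu(H)\leq n$.
The \emph{index} of $H$ is
\[
\iota(H)=\begin{cases}2\,\width(H)-1&\text{if $H$ is accepting,}\\ 2\,\width(H)&\text{otherwise.}\end{cases}
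\]
It determines the width, and it is odd if and only if $H$ is accepting.
None of these notions depends on finitely many levels.

For $a\leq t$, let $\flow(a,t)$ be the maximal number of vertex-disjoint paths in $H$ from level $a$ to level $t$.
Label the edges of $H$ with independent indeterminates.
Let $N(a,t)$ be the product of the resulting adjacency matrices between consecutive levels from $a$ to $t$.
Every minor of $N(a,t)$ is a signed sum of distinct monomials, one for each system of disjoint paths between the chosen vertices~\cite{Lin73,GV85}.
Hence $\flow(a,t)=\rank\,N(a,t)$.

\begin{proposition}\label{prop:flow}
For every piece $H$, the following holds.
\begin{enumerate}
\item For all large $a$ and all $t\geq a$, $\flow(a,t)\geq\width(H)$.
\item If $\flow(a,t)\geq e$ for some $a$ and infinitely many $t$, then $\width(H)\geq e$.
\item For $a\leq a'\leq t\leq t'$, $\flow(a,t')\geq\flow(a,t)+\flow(a',t')-\flow(a',t)$.
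\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is immediate, and the second follows from K\H{o}nig's lemma.
The third is the Frobenius rank inequality for $N(a,a')\,N(a',t)\,N(t,t')$.
\end{proof}

\section{Splitting the Run DAG}\label{sec:split}

Our first tool is a deterministic procedure with three labels per vertex.
It finds that a piece is accepting, finds that its width is small, or divides it.

\begin{construction}
The \emph{splitter} with threshold $s\geq0$ maintains a partition $(Y,C,D)$ of the current level of a piece $H$.
It starts with all vertices in $C$.
To move to level $t+1$, it computes
\begin{itemize}
\item the set $D'$ of vertices in $H_{t+1}$ with a predecessor in $D$ or a final predecessor in $C$,
\item the set $C'$ of the other vertices in $H_{t+1}$ with a predecessor in $C$, and
\item the set $Y'$ of the remaining vertices in $H_{t+1}$.
\end{itemize}
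The new partition is
\begin{itemize}
\item $(\emptyset,H_{t+1},\emptyset)$ if $|C'\cup D'|\leq s$ (a \emph{restart}),
\item otherwise $(Y'\cup C',D',\emptyset)$ if $C'=\emptyset$ or $|Y'\cup C'|\leq s$ (an \emph{advance}), and
\item otherwise $(Y',C',D')$.
\end{itemize}
\end{construction}

We say that $H$ is \emph{narrow} if there are infinitely many restarts, \emph{live} if there are finitely many restarts and infinitely many advances, and \emph{split} otherwise.
We also write $Y$, $C$, and $D$ for the pieces formed by the respective sets on all levels.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item If $H$ is narrow, then $\width(H)\leq 2s$.
\item If $H$ is live, then it is accepting.
\item If $H$ is split, then every infinite path in $H$ eventually stays in one of $Y$, $C$, and $D$.
The piece $C$ contains an infinite path, but is not accepting.
Moreover, $\mu(Y)+\mu(D)\leq\mu(H)$, and both $\mu(Y)$ and $\mu(D)$ are at most $\mu(H)-s-1$.
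\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a family of disjoint infinite paths, a restart after all of them have begun, and the next restart.
After the first restart, all paths are in $C$.
At the second, at most $s$ of them are in $C'\cup D'$.
In between, a path can pass from $C\cup D$ to $Y$ only in an advance with $C'\neq\emptyset$, and such an advance leaves at most $s$ vertices in $Y$.
Every path that is in $Y'$ at the second restart was in $Y$ right after the last such advance.
So there are at most $s$ of these, too.

(2) From the last restart on (or from the start, if there is none), $C\cup D$ is non-empty.
For every vertex of $C'\cup D'$, choose a predecessor that witnesses its membership in the respective set.
By K\H{o}nig's lemma, there is an infinite path in $C\cup D$ along the chosen edges.
It is in $C$ after each advance and in $D'$ at the next one.
It therefore visits a final vertex between any two advances.

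(3) On all large levels, we have $C\neq\emptyset$, $|C\cup D|>s$, and $|Y\cup C|>s$.
Edges from $D$ lead to $D$, and edges from $C$ lead to $C\cup D$, so paths stabilise.
Edges from final vertices of $C$ lead to $D$, so $C$ is not accepting.
Every vertex of $C$ has a predecessor in $C$, so $C$ contains an infinite path.
The bounds on $\mu$ follow from the two size conditions and the disjointness of $Y$ and $D$.
\end{proof}

If $H$ is split, we apply the same procedure to $Y$ and to $D$, and so forth.
This yields a finite binary tree $T_s(H)$, whose inner nodes are split and whose leaves have the type narrow or live.
The \emph{cells} of $T_s(H)$ are its leaves and the pieces $C$ of its inner nodes.
They partition $H$, and every infinite path eventually stays in one cell.
Consequently, a union of cells is accepting if and only if one of these cells is, and its width is the sum of their widths.

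\begin{lemma}\label{lem:tree}
The number $\nu$ of inner nodes of $T_s(H)$ is at most $\width(H)$ and at most $2\mu(H)/(s+1)$.
The piece $H$ is accepting if and only if some leaf is.
For $s=0$, this holds if and only if some leaf is live.
\end{lemma}

\begin{proof}
For split $H$, we have $\width(Y)+\width(D)\leq\width(H)-1$, which gives the first bound by induction.
For the second, we show $\nu\leq 2\mu(H)/(s+1)-1$ for split $H$, again by induction.
If neither child is split, this follows from $\mu(H)\geq s+1$.
If one is, it follows from the bound $\mu(H)-s-1$ for this child.
If both are, it follows from $\mu(Y)+\mu(D)\leq\mu(H)$.
The last two claims hold because the pieces $C$ are not accepting, and narrow leaves have width $0$ if $s=0$.
\end{proof}

A typed tree $T$ can be \emph{checked} deterministically by running one splitter for each of its nodes.
By induction from the root, $T=T_s(H)$ holds if and only if each splitter shows the type that $T$ prescribes.
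This is a conjunction of required and forbidden events.
The states of all these splitters are described by \emph{one} label per vertex.
It names the cell of the vertex and, if this is a leaf, one of the three sets of its splitter.

\section{Measuring Flows Unambiguously}\label{sec:flow}

A nondeterministic automaton can guess disjoint paths, but it can usually do so in many ways.
We count them unambiguously by guessing a flag of subspaces instead.

\subsection{Flags}

A \emph{grading} of a finite set $U$ is a function $f:U\to\{0,\ldots,k\}$ that takes all of the values $1,\ldots,k$.
We call $k$ its \emph{height}.
Let $x=(x_u)_{u\in U}$ be a family of vectors.
Then $f$ is a \emph{flag} of $x$ if, for all $i\leq k$, the span of $\{x_u\mid f(u)\leq i\}$ has dimension $i$ and contains no $x_u$ with $f(u)>i$.
The height of a flag is the rank of $x$, and a flag is determined by its chain of spans.

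If $U$ is ordered, we call $f$ \emph{sorted} if $\min f^{-1}(1)<\ldots<\min f^{-1}(k)$.
Every family has exactly one sorted flag: each span is obtained from the previous one by adding the first vector outside of it.

For $E\subseteq U\times U'$, the \emph{generic image} of $x$ is the family $x'$ on $U'$ with $x'_v=\sum_{(u,v)\in E}\xi_{uv}x_u$, where the $\xi_{uv}$ are fresh indeterminates.

\begin{lemma}\label{lem:flag}
For every $E\subseteq U\times U'$, one can assign to each grading $f'$ of $U'$ a set of gradings of $U$, called its \emph{parents}, such that the following holds for every family $x$ with generic image $x'$.
If $f'$ is a flag of $x'$, then exactly one parent of $f'$ is a flag of $x$.
Otherwise, no parent of $f'$ is a flag of $x$.
\end{lemma}

\begin{proof}
The claimed property is preserved when two operations on families are composed.
It therefore suffices to treat the following operations, from which the generic image can be built in a way that depends only on $E$.
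Let $k$ be the height of $f'$.

\emph{Scaling} a vector by a non-zero scalar does not change the flags.
If we \emph{add a zero vector} or \emph{a copy of $x_u$}, then the new element must have the value $0$ or $f'(u)$, respectively.
In this case the restriction of $f'$ is the only parent, and otherwise there is none.
If we \emph{delete} $x_u$, then the parents are the extensions of $f'$ with $f(u)\in\{0,\ldots,k+1\}$.
For a flag $f'$, the only one that is a flag gives $u$ the dimension of the first span that contains $x_u$, or $k+1$ if there is none.
Conversely, deleting $x_u$ from such a flag changes none of the spans of dimension at most $k$.

The last operation \emph{merges} $x_p$ and $x_q$ into $x'_z=x_p+\xi x_q$ for a fresh indeterminate $\xi$.
Let $U=W\cup\{p,q\}$ and $U'=W\cup\{z\}$.
Call the vectors of $x$ \emph{old}.
As $\xi$ is fresh, we have:
\begin{equation}\label{eq:generic}
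\text{a space spanned by old vectors contains $x'_z$ if and only if it contains $x_p$ and $x_q$.}
\end{equation}
Let $c=f'(z)$.
The parents of $f'$ are the gradings $f$ of the following two kinds.
\begin{itemize}
\item[(a)] $f$ agrees with $f'$ on $W$, and $\max\{f(p),f(q)\}=c$.
\item[(b)] $c\geq 1$, no element of $W$ has the value $c$ under $f'$, and there is a $d$ with $c<d\leq k+1$ such that $f(p)=d-1$, $f(q)=d$, and for all $w\in W$
\[
f(w)\in\begin{cases}\{f'(w)-1\}&\text{if }c<f'(w)<d,\\ \{d-1,d\}&\text{if }f'(w)=d,\\ \{f'(w)\}&\text{otherwise.}\end{cases}
\]
\end{itemize}
Let $V_i$ be the span of the vectors of $x'$ with $f'$-value at most $i$, and let $W_i$ be the span of those among them that are indexed by $W$.

\smallskip
\emph{Suppose that $f'$ is a flag.}
Let $d\geq c$ be the least $i\leq k$ with $x_p,x_q\in V_i$, and let $d=k+1$ if there is none.
If $d=c$, then the chain $(V_i)$ defines a flag of $x$ of kind (a).

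Let $d>c$.
By \eqref{eq:generic}, $V_c$ is not spanned by old vectors, so $c\geq1$ and $z$ is alone with the value $c$.
For $c\leq i<d$, \eqref{eq:generic} gives $x'_z\notin W_i$, so $\dim W_i=i-1$.
Moreover $x_p\notin V_{d-1}$, as otherwise $x_q\in V_{d-1}$ would hold, too.
Hence $W_{d-1}+\langle x_p,x_q\rangle=V_{d-1}+\langle x_p\rangle$ has dimension $d$, and it equals $V_d$ if $d\leq k$.
The chain
\begin{equation}\label{eq:chain}
W_0,\ldots,W_{c-1},\;W_{c+1},\ldots,W_{d-1},\;W_{d-1}+\langle x_p\rangle,\;W_{d-1}+\langle x_p,x_q\rangle,\;V_{d+1},\ldots,V_k
\end{equation}
therefore defines a flag of $x$ of kind (b).

\smallskip
\emph{Suppose that a parent $f$ is a flag, with spans $F_i$.}
If $f$ is of kind (a), then \eqref{eq:generic} shows that $F_c$ is the first span that contains $x'_z$.
Hence $V_i=F_i$ for all $i$, $f'$ is a flag, and the number $d$ defined above is $c$.

Let $f$ be of kind (b) with parameter $d$.
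Then $V_i=F_i$ for $i<c$, and $x_p$ and $x_q$ are independent modulo $F_{d-2}$.
For $c\leq i<d$ we have $W_i=F_{i-1}$, so $V_i=F_{i-1}+\langle x'_z\rangle$ has dimension $i$.
This space contains no old vector $y\notin F_{i-1}$.
Indeed, otherwise $V_i=F_{i-1}+\langle y\rangle$ would contain both $x_p$ and $x_q$ by \eqref{eq:generic}, contradicting their independence.
In particular, $V_i$ contains neither $x_p$ nor any $x_w$ with $f'(w)>i$.
For $d\leq i\leq k$, we have $V_i\subseteq F_i$, and every value up to $i$ increases the dimension, so $V_i=F_i$.
Thus $f'$ is a flag, the parameter $d$ is the number defined above, and $(F_i)$ is the chain \eqref{eq:chain}.

In both cases, $x$ and $f'$ determine the chain $(F_i)$, and hence $f$.
\end{proof}

\begin{construction}
A \emph{meter} with cap $r\geq 1$, started on level $a$ of a piece $H$, is the following nondeterministic device.
Its state on level $t$ is a grading of $H_t$ of height at most $r$, and its \emph{reading} is this height.
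On level $a$, it guesses a flag of a family of $r$-dimensional vectors, indexed by $H_a$, whose entries are independent indeterminates.
It may move from $f$ to $f'$ if $f$ is a parent of $f'$ for the edge relation between the two levels.
When the meter is \emph{stopped}, the run continues only if the current grading is sorted.
\end{construction}

\begin{corollary}\label{cor:meter}
On every run of the meter, the reading on level $t$ is $\min\{r,\flow(a,t)\}$.
For every $t\geq a$, exactly one run can be stopped on level $t$.
\end{corollary}

\begin{proof}
Propagate the initial vectors by taking generic images.
The family on level $t$ is the product of a generic matrix with $r$ rows and $N(a,t)$, so its rank is $\min\{r,\flow(a,t)\}$.
By Lemma~\ref{lem:flag} and induction, each flag of this family is reached by exactly one run, and no other grading is reached.
Exactly one flag is sorted.
\end{proof}

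We can therefore use the readings of meters to steer a deterministic procedure.
As long as every meter is eventually stopped, the combined device has exactly one infinite run.

\subsection{Jobs}

A \emph{job} is a procedure that is executed repeatedly on a piece $H$, in disjoint intervals of levels.
The first job we need checks an upper bound on the index.
It keeps no memory between two executions.

\begin{construction}
The \emph{bound job} for $\iota(H)\leq 2e$ starts a meter with cap $e+1$ and ends when the reading is at most $e$.

The bound job for $\iota(H)\leq 2e-1$, where $e\geq 1$, starts a meter with cap $e$.
It uses a second meter, with cap $e+1$, to divide the levels into consecutive \emph{stretches}.
A stretch ends as soon as this meter reads at most $e$.
The meter is then stopped, and started afresh on the next level.
The job ends when the first meter reads less than $e$, or when some path in $H$ has visited final vertices in $2e+3$ different stretches of this execution.

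When a bound job ends, its meters are stopped.
\end{construction}

The condition on paths can be monitored deterministically with $O(e)$ labels.
For each vertex we store the maximum, over the paths that end in it, of twice the number of completed stretches with a visit to a final vertex, plus one if there is such a visit in the current stretch.
A bound job thus uses $O\big((e+1)^3\big)$ labels per vertex.

\begin{lemma}\label{lem:bound}
If $\iota(H)\leq j$, then every execution of the bound job for $\iota(H)\leq j$ ends.
If infinitely many executions end, then $\iota(H)\leq j$.
\end{lemma}

\begin{proof}
For $j=2e$, this follows from Proposition~\ref{prop:flow}.
Let $j=2e-1$.
If $\width(H)<e$, then the first meter eventually reads less than $e$.
If $\width(H)=e$ and $H$ is accepting, then every stretch is finite, and an accepting path eventually ends the execution.

Conversely, let infinitely many executions end.
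If $\width(H)>e$, then a late execution could end neither by its first meter nor by completing stretches.
If $\width(H)<e$, we are done.
So let $\pi_1,\ldots,\pi_e$ be a maximum family of disjoint infinite paths.
A late execution can only end because of a path $\pi$ that visits final vertices in stretches $S_1<\ldots<S_{2e+3}$.
This path crosses each of the $e+1$ stretches $S_2,S_4,\ldots,S_{2e+2}$ completely.
As each of them has flow at most $e$, $\pi$ meets some $\pi_i$ in each of them.
Hence $\pi$ meets the same $\pi_i$ twice, with a final vertex in between.
Some $\pi_i$ has such a detour in infinitely many executions, and taking all of these detours yields an accepting path.
\end{proof}

The second job checks the width exactly.
It keeps one meter running between its executions.

\begin{construction}
An execution of the \emph{width job} for $\width(H)=e$ starts a meter with cap $e+1$ and ends when this meter reads at most $e$.
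The new meter keeps running.
The meter of the previous execution, if any, is stopped at this point, and an \emph{alarm} is raised if it reads less than $e$.
\end{construction}

\begin{lemma}\label{lem:width}
If $\width(H)=e$, then every execution of the width job ends, and there are finitely many alarms.
If infinitely many executions end and there are finitely many alarms, then $\width(H)=e$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:flow}.
For the second, let the executions span the intervals $[a_i,t_i]$.
Then $\flow(a_i,t_i)\leq e$ for all $i$, so $\width(H)\leq e$.
There is an $m$ such that $\flow(a_i,t_{i+1})\geq e$ for all $i\geq m$.
By Proposition~\ref{prop:flow}(3),
\[
\flow(a_m,t_{i+1})\geq\flow(a_m,t_i)+\flow(a_i,t_{i+1})-\flow(a_i,t_i)\geq\flow(a_m,t_i)
\]
holds for $i\geq m$.
Hence $\flow(a_m,t_i)\geq e$ for all $i>m$, and $\width(H)\geq e$.
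\end{proof}

\section{Tiling the Acceptance Condition}\label{sec:tile}

Knowing the exact index of a piece takes memory all the time, whereas an upper bound on the index can be checked turn wise.
We now partition the condition that some piece has an odd index such that, in every class, a constant fraction of the pieces is constrained at most by upper bounds.
We start from the following result, where $[X,Z]$ denotes the family of all sets between $X$ and $Z$.

\begin{proposition}\label{prop:interval}
\cite{BHKTY10}
For every $g\geq1$, the non-empty subsets of $\{1,\ldots,g\}$ can be partitioned into intervals $[X,Z]$ with $|Z|\geq g/2$.
\qed
\end{proposition}

Such an interval needs no information on the pieces in $Z\smallsetminus X$.
This is not enough, because $X$ may be almost everything.
We also have to save on the pieces in $X$, which have to be verified to be accepting.
The next lemma does this.
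It will be applied to a vector $x$ that tells which of several pieces are accepting, and the index $j$ of one further piece.

\begin{lemma}\label{lem:cube}
Let $b\geq1$ and $m=257b$.
There is a function $\theta:\{0,1\}^m\to\{-1,0,\ldots,2^{b+1}-1\}$ with $\theta(0)=-1$ such that, for every $j$ with $0\leq j<2^{b+1}$, the set
\[
S_j=\{x\mid\theta(x)<j\text{, and $x\neq0$ or $j$ is odd}\}
\]
is a disjoint union of subcubes of dimension at least $b/8$.
\end{lemma}

\begin{proof}
Choose words $w_0,\ldots,w_{2^b-1}\in\{1,\ldots,256\}^b$ such that any two agree in at most $b/4$ positions.
This can be done greedily, since each word excludes at most $2^b\cdot256^{3b/4}=2^{7b}$ of the $2^{8b}$ words.

Write $x$ as a sequence of $b$ \emph{components} $(y_t,z_t)\in\{0,1\}^{256}\times\{0,1\}$.
Let $u_1,\ldots,u_{256}$ be the unit vectors in $\{0,1\}^{256}$.
Call $\{y\}\times\{0,1\}$ the \emph{vertical edge} at $y$, and call a product of $b$ vertical edges a \emph{column}.
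The columns partition $\{0,1\}^m$ into subcubes of dimension $b$.
The set
\[
K_i=\{x\mid y_t=u_{w_i(t)}\text{ for at least $3b/8$ positions $t$}\}
\]
is a union of columns and does not contain $0$.

For $c\in\{1,\ldots,256\}$, let $P_c$ be the partition of the non-zero components into
\begin{itemize}
\item the single point $(u_c,0)$,
\item the edge $\{(0,1),(u_c,1)\}$, and
\item the vertical edges at all $y\notin\{0,u_c\}$.
\end{itemize}
Fix $i$, and apply Proposition~\ref{prop:interval} to the set of positions at which $x$ has a non-zero component.
For each interval $[X,Z]$, form all products whose factor at position $t$ is a member of $P_{w_i(t)}$ if $t\in X$, is unrestricted if $t\in Z\smallsetminus X$, and is zero otherwise.
These products form a partition $\mathcal P_i$ of the non-zero vectors into subcubes.
Let $E_i$ be the union of the members of $\mathcal P_i$ of dimension less than $b/8$.
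As $|Z|\geq b/2$, such a member has more than $3b/8$ factors that are single points $(u_{w_i(t)},0)$.
Hence $E_i\subseteq K_i$.

Now put
\[
R_{2i+1}=\bigcup_{l>i}K_l\qquad\text{and}\qquad R_{2i}=E_i\cup R_{2i+1}.
\]
Then $R_0\supseteq R_1\supseteq\ldots$, and none of these sets contains $0$.
Let $\theta(x)$ be the largest $j$ with $x\in R_j$, and $-1$ if there is none.

For odd $j$, $S_j$ is the complement of $R_j$, and thus a union of columns.

For $j=2i$, $S_j$ is obtained from the members of $\mathcal P_i$ of dimension at least $b/8$ by removing $R_{2i+1}$.
We keep such a member $P$ if it is disjoint from $R_{2i+1}$.
Otherwise, $P$ contains a point of some $K_l$ with $l>i$.
This point satisfies $y_t=u_{w_l(t)}\neq u_{w_i(t)}$ for at least $3b/8-b/4=b/8$ positions $t$.
At each of these positions, the factor of $P$ is unrestricted or a vertical edge.
Every non-empty intersection of $P$ with a column is therefore a subcube of dimension at least $b/8$.
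Each of these intersections lies inside or outside of $R_{2i+1}$, and we keep those outside.
\end{proof}

For the rest of the paper, we fix
\[
s=\lceil n^{1/5}\rceil\qquad\text{and}\qquad b=\lceil\log_2(n+1)\rceil.
\]
Consider a list of \emph{leaves} $B$ with integer weights $1\leq w(B)\leq 2s$ and total weight $K\leq n$.
A \emph{profile} assigns to each leaf an index in $\{0,\ldots,2w(B)\}$.
It is accepting if one of the indices is odd.
A profile also determines the index of every set of leaves, by adding their widths and asking whether one of them is accepting.

Going through the list, we group the leaves into \emph{units} of weight at least $2s$ and less than $4s$.
We then group the units into \emph{regions} of $258b$ units each.
Let $g$ be the number of complete regions, and call the leaves outside of them \emph{spare}.
Then $K<1032\,s\,b\,(g+1)$.
In every region, the first $257b$ units form its \emph{address}, and the union of the last $b$ units is its \emph{block}.

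A \emph{tile} is a set of profiles that is specified by
\begin{itemize}
\item a set of \emph{tracked} leaves and the exact index of each of them, and
\item for some regions, an upper bound on the index of the block, which is at most twice the weight of the block.
\end{itemize}

\begin{lemma}\label{lem:tile}
The accepting profiles can be partitioned into tiles such that, if $g\geq1$, the untracked leaves of every tile have a total weight of at least $\varepsilon K$, where $\varepsilon=2^{-15}$.
\end{lemma}

\begin{proof}
We describe classes in which the condition on the tracked leaves may be arbitrary.
Dividing them according to the exact indices of these leaves gives tiles.

Consider a single region first.
Let $x\in\{0,1\}^{257b}$ tell which units of the address are accepting, and let $j\leq 2n<2^{b+1}$ be the index of the block.
The region is accepting if and only if $x\neq0$ or $j$ is odd.
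By Lemma~\ref{lem:cube}, this condition is the disjoint union of the following ones.
\begin{itemize}
\item For every $x$ with $\theta(x)\geq0$: the address shows $x$, and $j\leq\theta(x)$.
Here the $b$ units of the block are untracked.
(A bound above twice the weight of the block can be lowered to this value.)
\item For every $j$ and every subcube in the partition of $S_j$: the block has index $j$, and $x$ lies in the subcube.
Here at least $b/8$ units of the address are untracked.
\end{itemize}

We always track the spare leaves.
If one of them is accepting, we track nothing else.
Otherwise, the set of accepting regions is non-empty, and lies in exactly one interval $[X,Z]$ from Proposition~\ref{prop:interval}.
We track the regions outside of $Z$ and require them to be rejecting.
We leave the regions in $Z\smallsetminus X$ unconstrained.
For every region in $X$, we choose one of the conditions above.
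In each case, at least $g/2$ regions have at least $b/8$ untracked units.
For $g\geq1$, the untracked weight is thus at least $gbs/8\geq(g+1)bs/16\geq\varepsilon K$.
\end{proof}

\section{Efficient \buchi\ Disambiguation}\label{sec:main}

\subsection{Construction}

We apply Lemma~\ref{lem:tile} to the leaves of $T_s(\mathcal G_\alpha)$.
If all of them are narrow, we give a leaf $B$ the weight $w(B)=\min\{\mu(B),2s\}$.
This number plays two roles.
By Lemma~\ref{lem:split} it bounds the width of $B$, and hence the memory needed to track $B$.
And it is a number of states that $B$ occupies on almost all levels.
Leaves of weight $0$ contain no infinite path and are omitted from the profile.
For every list of weights, we fix a partition as in Lemma~\ref{lem:tile}.

The unambiguous automaton starts by guessing a \emph{case}, which consists of
\begin{enumerate}
\item a typed tree $T$ with at most $2n/s$ inner nodes,
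\end{enumerate}
and, unless $T$ has a live leaf, also of
\begin{enumerate}
\setcounter{enumi}{1}
\item weights $w(B)\in\{0,\ldots,2s\}$ for the leaves of $T$, with a total of $K\leq n$,
\item a tile from the partition for these weights, and
\item for each tracked leaf $B$, a typed tree $T_B$ with at most $w(B)$ inner nodes and a number $e_Z\geq0$ for each cell $Z$ of $T_B$.
\end{enumerate}
In (4), we require that the index which the tile prescribes for $B$ is $2\sum_Ze_Z-1$ if $T_B$ has a live leaf, and $2\sum_Ze_Z$ otherwise.
In particular, $\sum_Ze_Z\leq w(B)$.

\begin{construction}
For a case $\gamma$, the automaton $\mathcal U_\gamma$ follows the levels of $\mathcal G_\alpha$ by a subset construction and checks $T=T_s(\mathcal G_\alpha)$ as described in Section~\ref{sec:split}.
If $T$ has a live leaf, this is all it does.

Otherwise, it guesses the least level $t_0$ from which on $|B_t|\geq w(B)$ holds for all leaves $B$.
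That is, it may enter its second phase on level $t_0$ only if $t_0=0$ or one of these inequalities fails on level $t_0-1$, and it blocks if one of them fails on level $t_0$ or later.
In the second phase, it additionally does the following.
\begin{itemize}
\item For every leaf with $w(B)<2s$, it requires that $|B_t|=w(B)$ holds infinitely often.
\item For every tracked leaf $B$, it checks $T_B=T_0(B)$, using splitters with threshold $0$ that start on level $t_0$.
\item It executes the following jobs one at a time, in cyclic order: the width job for $\width(Z)=e_Z$ for every cell $Z$ of every $T_B$, and the bound job for every bound that the tile imposes on a block.
\end{itemize}
Completing a round of jobs is a required event. (If there are no jobs, every step of the second phase completes a round.)
Alarms are forbidden events.

The automaton $\mathcal U$ is the disjoint union of the automata $\mathcal U_\gamma$ for all cases $\gamma$, with their events converted to \buchi\ conditions.
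\end{construction}

\subsection{Correctness}

We say that $\alpha$ \emph{fits} a case if $T=T_s(\mathcal G_\alpha)$ and, unless $T$ has a live leaf, the following holds:
$w(B)=\min\{\mu(B),2s\}$ for all leaves, the profile of $\alpha$ lies in the tile, $T_B=T_0(B)$ for all tracked leaves, and $e_Z=\width(Z)$ for all their cells.
Here $T_0(B)$ refers to the part of $B$ from level $t_0$ on.
Note that $\alpha$ determines $t_0$.

\begin{lemma}\label{lem:fit}
A word in $\mathcal L(\mathcal A)$ fits exactly one case, and every other word fits none.
\end{lemma}

\begin{proof}
The word determines $T$, which respects the size bound by Lemma~\ref{lem:tree}.
If $T$ has a live leaf, then the word is accepted by Lemma~\ref{lem:split}, and it fits exactly the case that consists of $T$.

Otherwise the word determines the weights.
They sum to at most $n$, because the leaves are disjoint.
As $\width(B)\leq w(B)$, the indices of the leaves form a profile.
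By Lemma~\ref{lem:tree}, the word is accepted if and only if this profile is accepting.
The profile lies in exactly one tile if it is accepting, and in none otherwise.
Given the tile, the word determines the trees $T_B$ and the numbers $e_Z$.
They meet the requirements of (4) by Lemma~\ref{lem:tree} and the additivity of the width over cells.
\end{proof}

\begin{lemma}\label{lem:run}
$\mathcal U_\gamma$ has exactly one accepting run on $\alpha$ if $\alpha$ fits $\gamma$, and none otherwise.
\end{lemma}

\begin{proof}
If $T$ has a live leaf, then $\mathcal U_\gamma$ is deterministic and checks precisely $T=T_s(\mathcal G_\alpha)$.
Assume that it has none.

Consider an accepting run.
The events of the splitters show that $T$ and the trees $T_B$ are the true ones.
The conditions on $|B_t|$ show that the weights and $t_0$ are correct.
Every job ends infinitely often, and there are finitely many alarms.
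By Lemma~\ref{lem:width}, the numbers $e_Z$ are correct, so every tracked leaf has the prescribed index by Lemma~\ref{lem:tree}.
By Lemma~\ref{lem:bound}, the blocks satisfy their bounds.
Since a block is a union of cells of $T$, its index as a piece is the index that the profile assigns to it.
Hence $\alpha$ fits $\gamma$.

Conversely, let $\alpha$ fit $\gamma$.
There is exactly one choice of $t_0$ for which the run enters the second phase and does not violate the size conditions.
The splitters are deterministic, and they satisfy their conditions.
All remaining nondeterminism is in the meters.
By Corollary~\ref{cor:meter}, their readings do not depend on the choices made, so the same holds for the levels on which jobs and meters start and end.
By Lemmas~\ref{lem:bound} and~\ref{lem:width}, every execution of a job ends, and there are finitely many alarms.
In particular, every meter is eventually stopped, and exactly one of its runs survives.
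Thus there is exactly one accepting run.
\end{proof}

\begin{corollary}\label{cor:correct}
$\mathcal U$ is unambiguous, and $\mathcal L(\mathcal U)=\mathcal L(\mathcal A)$.
\qed
\end{corollary}

\subsection{Complexity}

\begin{theorem}\label{theo:size}
$\mathcal U$ has $\big(O(n/\ln n)\big)^n$ states.
\end{theorem}

\begin{proof}
We may assume that $n$ is large.

\emph{There are $2^{O(n)}$ cases.}
There are $2^{O(n/s)}$ choices for $T$ and for the set of tracked leaves, and $(2s+1)^{O(n/s)}$ choices for the weights.
There are at most $(2n+2)^g$ choices for the bounds, where $g\leq n/(sb)$.
For a tracked leaf $B$, there are $2^{O(w(B))}$ choices for $T_B$ and the numbers $e_Z$, and these determine its index.

Fix a case.
A state of $\mathcal U_\gamma$ consists of control information with polynomially many values, such as the phase, the current job, and the counter for the $O(n)$ required events, together with one label for each $q\in Q$.
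We distinguish two kinds of labels.

\emph{Tracking labels.}
These are used in the second phase, for the vertices of tracked leaves on which no job is currently being executed.
For a vertex of a leaf $B$, we store one of the three sets of the splitter of $B$, its cell $Z$ in $T_B$ with at most three further options, and its value in the running meter of $Z$, which has $e_Z+2$ options.
The tree $T_B$ has at most $2w(B)+1$ cells.
So $B$ needs at most
\[
9\sum_Z(e_Z+2)\leq9\big(5w(B)+2\big)\leq63\,w(B)
\]
labels, and there are at most $63K$ tracking labels in total.

\emph{Cheap labels.}
These are used for everything else.
\begin{itemize}
\item A state that is not on the current level gets a special label.
\item A vertex of the cell of the current width job needs its tracking label and its value in a second meter, which gives $O(s^2)$ labels.
\item A vertex of the block of the current bound job needs its label for $T$ and its label for the job.
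The block consists of fewer than $4sb$ leaves, and the parameter $e$ of the job is at most $4sb$.
This gives $O\big((sb)^4\big)$ labels.
\item Every other vertex only needs one of the $O(n/s)$ labels for $T$.
\end{itemize}
For a fixed current job, there are thus $O(n^{4/5}\log^4n)\leq n^{5/6}$ cheap labels.

\emph{Counting.}
In the first phase, and in the cases with a live leaf, all labels are cheap.
Consider the second phase.
If $K\leq n/\ln n$, then there are at most $(n^{5/6}+63K)^n\leq(64\,n/\ln n)^n$ labellings.

Let $K>n/\ln n$.
Then $g\geq1$, so the untracked leaves have a total weight of at least $\varepsilon K$ by Lemma~\ref{lem:tile}.
In the second phase, every leaf has at least as many vertices on the current level as its weight.
At least $\varepsilon K$ states therefore carry cheap labels, and the number of labellings is at most
\[
\sum_{i\geq\varepsilon K}\binom ni\,n^{5i/6}\,(63K)^{n-i}
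\;\leq\;(126K)^n\Big(\frac{n^{5/6}}{63K}\Big)^{\varepsilon K}
\;\leq\;(126K)^n\,n^{-\varepsilon K/7}.
\]
For $K=xn/\ln n$, the last expression equals
\[
\Big(126\,x\,\exp(-\varepsilon x/7)\,\frac{n}{\ln n}\Big)^n,
\]
and $x\exp(-\varepsilon x/7)\leq7/\varepsilon$ holds for all $x\geq0$.
Multiplying by the number of cases and the size of the control only changes the constant in the base.
\end{proof}

Corollary~\ref{cor:correct} and Theorem~\ref{theo:size} prove Theorem~\ref{theo:main}.
Yan~\cite{Yan08} showed that every \buchi\ automaton for the complement of the full automaton with $n$ states has at least $\big((\kappa-o(1))\,n\big)^n$ states, where $\kappa\approx0.76$.
Colcombet and Zdanowski~\cite{CZ09} gave a larger lower bound for determinization to Rabin automata.
Together with these results, we obtain the separation announced in the introduction.

\begin{corollary}
For \buchi\ automata with $n$ states, the worst-case number of states needed for complementation, and the one needed for determinization to Rabin automata, exceed the worst-case number needed for disambiguation by a factor of $\big(\Omega(\log n)\big)^n$.
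\qed
\end{corollary}

\section{Discussion}

Tight level rankings determine the cost of \buchi\ complementation, and they also underlie the best previous disambiguation procedure.
This paper shows that they do not determine the cost of disambiguation.
A complement automaton has to exclude every accepting path, so it has to keep the whole run DAG in order.
An unambiguous automaton only has to agree with itself on one reason for acceptance, and the reasons can be arranged such that each of them is indifferent to a constant fraction of the pieces, up to conditions that can be checked turn wise.

Two questions remain.
The first is whether $\big(\Theta(n/\log n)\big)^n$, which is also the growth of the Bell numbers, is the true cost of disambiguation.
In our construction, the largest number of states arises when there are $\Theta(n/\log n)$ infinite paths and almost all other states lie in the tracked pieces.
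An improvement would have to save on these states as well.
The second question concerns the constant.
We have made no attempt to optimise it, and the construction beats the earlier ones only for very large $n$.
A more economical version of Lemma~\ref{lem:cube} would be the first step towards making the saving effective for small automata.

\end{document}
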